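\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}

\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lc}{lc}
\newcommand{\dett}{\mathrm{det}_2}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\K{\mathbb K}

\begin{document}

\title{The 2-Mixed Volume and the Signs of the Resultant by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arkhipova and Esterov proved that an $\F_2$-valued intersection number of tropical hypersurfaces with 2-developed supports does not depend on their coefficients. The resulting invariant is the 2-mixed volume. We prove their theorem in one page, by counting in two ways the incidences between the vertices and the edges of a single polyhedron.

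We also give short proofs of their two applications: the multivariate Vieta formula, and the formula for the signs of the leading coefficients of the sparse resultant.
\end{abstract}

\section*{Introduction}

Sturmfels \cite{St} described the Newton polytope of the sparse resultant and showed that the coefficients at its vertices are $\pm1$. A related sign occurs in Khovanskii's formula \cite{Kh99} for the product of the roots of a polynomial system. That sign involves the {\it 2-determinant}, a function of $n+1$ vectors in $\F_2^n$ which comes from Parshin--Kato theory and is studied in \cite{Kh06}. The product formula was later extended in \cite{EK} to polytopes developed with respect to a point.

Arkhipova and Esterov \cite{AE} expressed both signs through one invariant of lattice polytopes, the {\it 2-mixed volume}. Their main theorem \cite[Theorem 2.14]{AE} states that this invariant is well defined. Their proof, the only one we know of, classifies the walls in the space of tropical coefficients into three types and crosses each type separately. The hardest type requires a block formula for the 2-determinant and the balancing condition on an auxiliary tropical curve.

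Here we prove the theorem (Theorem \ref{main}), under the same hypotheses, without looking at walls. We put the two tropical systems to be compared at the bottom and at the top of one simple polyhedron, and give each edge a weight in $\F_2$. The weights cancel at all intermediate vertices and vanish on all unbounded edges, and the theorem follows. Only linear algebra is used.

The two applications also become shorter. The binomial case of the Vieta formula is a count of real roots, with no induction. The general case (Theorem \ref{vieta}) needs no toric compactification or holomorphic extension. The sign formula for the resultant (Theorem \ref{signs}) does not need the general Vieta formula at all. For non-essential tuples of supports, the sign formula as printed in \cite{AE} requires an exponent, which we supply (Remark \ref{exponent}).

Several ideas come from earlier work. Parity arguments along the edges of a polyhedron go back to Lemke and Howson \cite{LH}. Jensen \cite{J} follows tropical roots along a segment of coefficients in order to compute mixed cells, and the graph he traverses is essentially the one formed by our mixed edges. The cancellation of three 2-determinants and the vanishing at infinity both occur inside the case analysis of \cite{AE}; our point is that these two facts suffice. In the applications, we use the degeneration to binomial systems of Huber and Sturmfels \cite{HS} and, as in \cite{AE}, restrict the resultant to a Khovanskii curve. No result of \cite{AE} is assumed.

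\section*{Structure of the paper}

Section 1 fixes the notation and contains two general position lemmas. Section 2 proves the main theorem, and depends on nothing but these lemmas. Section 3 treats products of roots, and Section 4 treats the resultant. These last two sections also use Bernstein's theorem, Hensel's lemma and elementary algebraic geometry.

{\small\tableofcontents}

\section{Preliminaries}

\subsection{Polytopes and Polyhedra}

We identify $\R^n$ with its dual by the standard product $\langle\cdot,\cdot\rangle$. For a polytope or a finite set $P\subset\R^n$, the {\it support face} $P^u$ is the set of points of $P$ at which $\langle u,\cdot\rangle$ is maximal. All finite sets of exponents are assumed non-empty.

Consider a system of linear inequalities $\ell_j(z)\geqslant b_j$ in $\R^D$. An inequality is {\it tight} at a point if it holds there with equality.

\begin{defin}
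The system is {\it simple} if, at each of its solutions, the forms $\ell_j$ of the tight inequalities are linearly independent.
\end{defin}

Near each of its points, the polyhedron of a simple system is the product of an orthant and a linear space. Thus exactly $D$ inequalities are tight at a vertex, and exactly $D-1$ in the interior of an edge. The edges at a vertex are obtained by releasing its $D$ tight inequalities one at a time.

\begin{lemma}\label{simple}
For fixed linear forms $\ell_j$, the system is simple for all $b$ outside finitely many hyperplanes.
\end{lemma}

\begin{proof}
For each dependent set of forms, fix a non-trivial relation $\sum\lambda_j\ell_j=0$ among them. The corresponding inequalities can be tight at the same point only if $\sum\lambda_jb_j=0$.
\end{proof}

\subsection{Tropical Hypersurfaces}

Let $A_1,\ldots,A_n\subset\Z^n$ be finite. A vector $c=(c_{i,a})$ of real numbers, indexed by $1\leqslant i\leqslant n$ and $a\in A_i$, defines tropical polynomials
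$$\varphi_i(x)=\max_{a\in A_i}\,\bigl(c_{i,a}+\langle x,a\rangle\bigr),\qquad x\in\R^n.$$
The {\it local support} $\supp_x\varphi_i$ consists of the points $a$ at which the maximum is attained. The {\it tropical hypersurface} $H_i$ is the set of all $x$ with $|\supp_x\varphi_i|\geqslant2$.

\begin{defin}
The vector $c$ is {\it transverse} if $H_1\cap\ldots\cap H_n$ is finite and, at each point $x$ of this intersection, every $\supp_x\varphi_i$ is a pair $\{a_i,b_i\}$. We call this tuple of pairs the {\it cell} of $x$, and put $k_i(x)=a_i-b_i$. The sign of this vector will never matter.
\end{defin}

The vectors $k_1(x),\ldots,k_n(x)$ are linearly independent, since otherwise the intersection would contain a segment through $x$. In particular, the cell determines $x$.

\begin{lemma}\label{transverse}
All $c$ outside finitely many hyperplanes are transverse. If $c$ is transverse, then every $c'$ close to $c$ is transverse and has the same cells.
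\end{lemma}

\begin{proof}
Apply Lemma \ref{simple} to the system $y_i-\langle x,a\rangle\geqslant c_{i,a}$ in $\R^{2n}$. If $x\in\bigcap H_i$ and $y_i=\varphi_i(x)$, then at least two inequalities are tight for every $i$. In a simple system there are then exactly two for every $i$, and they determine $x$. This proves the first claim.

Now let $c$ be transverse. Each of its cells is given by $n$ independent linear equations on $x$ and some strict inequalities, so it survives a small change of $c$. Conversely, fix subsets $B_i\subset A_i$. The coefficient vectors for which some $x$ satisfies $B_i\subset\supp_x\varphi_i$ for all $i$ form a closed set, being the projection of a polyhedron. Hence, for $c'$ close to $c$, the local supports at any intersection point are contained in the pairs of a cell of $c$, and so are equal to them.
\end{proof}

\section{The 2-Mixed Volume}

In Subsections \ref{sdet} and \ref{sint} we recall the definitions and state the main theorem. Its proof is outlined in Subsection \ref{sidea} and given in Subsection \ref{sproof}.

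\subsection{The 2-Determinant}\label{sdet}

\begin{defin}[\cite{Kh06}]
Let $k_1,\ldots,k_{n+1}\in\F_2^n$. If their rank is less than $n$, put $\dett(k_1,\ldots,k_{n+1})=0$. Otherwise they satisfy a unique non-trivial relation $\sum\lambda_jk_j=0$, and we put $\dett(k_1,\ldots,k_{n+1})=1+\sum\lambda_j\in\F_2$. Integer vectors are first reduced modulo 2.
\end{defin}

\begin{lemma}\label{count}
We have
$$\dett(k_1,\ldots,k_{n+1})=\sum_{v\in\F_2^n}\langle v,k_1\rangle\cdots\langle v,k_{n+1}\rangle.$$
In particular, $\dett$ is additive in each argument.
\end{lemma}

\begin{proof}
The sum is the parity of the number of solutions of the system $\langle v,k_1\rangle=\ldots=\langle v,k_{n+1}\rangle=1$. If the rank is less than $n$, this number is even. If the rank is $n$, it is one when $\sum\lambda_j=0$ and zero otherwise.
\end{proof}

\subsection{The 2-Intersection Number}\label{sint}

Fix a point $\zeta\in\Z^n$. The definitions in this subsection are those of \cite{AE}.

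\begin{defin}
The {\it 2-intersection number} of a transverse vector $c$ is
$$\iota_2(c;\zeta)=\sum_{x\in H_1\cap\ldots\cap H_n}\dett\bigl(k_1(x),\ldots,k_n(x),\zeta\bigr)\in\F_2.$$
\end{defin}

\begin{defin}
Finite sets $A_1,\ldots,A_n\subset\Z^n$ are {\it 2-developed with respect to $\zeta$} if, for every $u\in\Z^n$ with $\langle u,\zeta\rangle$ odd, there is an $i$ such that all points of $A_i^u$ are congruent modulo 2. Lattice polytopes are 2-developed if their vertex sets are.
\end{defin}

\begin{theor}[{\cite[Theorem 2.14]{AE}}]\label{main}
If $A_1,\ldots,A_n$ are 2-developed with respect to $\zeta$, then $\iota_2(c;\zeta)=\iota_2(c';\zeta)$ for all transverse $c$ and $c'$.
\end{theor}

\begin{defin}
Let $P=(P_1,\ldots,P_n)$ be lattice polytopes, 2-developed with respect to $\zeta$. Their {\it 2-mixed volume} $\MV_2(P;\zeta)$ is the common value of $\iota_2(c;\zeta)$ when $A_i$ is the vertex set of $P_i$.
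\end{defin}

\subsection{The Idea of the Proof}\label{sidea}

Move the coefficients linearly from $c$ to $c'$, and regard the time $t$ as one more coordinate. At a single moment the hypersurfaces may degenerate in several ways, and these are the walls of \cite{AE}. In space-time, however, the region above the graphs of the $\varphi_i$ is a polyhedron, which is simple after a small perturbation. The intersection points travel along its edges. At a vertex only one thing can happen to them: a third monomial joins one of the pairs.

\subsection{Counting the Edges}\label{sproof}

\begin{proof}[Proof of Theorem \ref{main}]
In the space $\R^{2n+1}$ with coordinates $(x,y,t)\in\R^n\times\R^n\times\R$, consider the inequalities
$$y_i-\langle x,a\rangle-t\,(c'_{i,a}-c_{i,a})\geqslant c_{i,a}\qquad(1\leqslant i\leqslant n,\ a\in A_i),$$
labelled by $(i,a)$, together with $t\geqslant0$ and $-t\geqslant-1$. By Lemma \ref{simple}, a small perturbation of the right-hand sides makes this system simple. Let $Q$ be the resulting polyhedron, and let $t_0\leqslant t\leqslant t_1$ be the perturbed bounds on $t$. The sections $t=t_0$ and $t=t_1$ of $Q$ have the form $\{y_i\geqslant\varphi_i(x)\text{ for all }i\}$, with coefficients close to $c$ and to $c'$ respectively. By Lemma \ref{transverse}, these {\it bottom} and {\it top} coefficient vectors are transverse and have the same cells as $c$ and $c'$.

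Exactly $2n$ inequalities are tight along an edge of $Q$. Call the edge {\it mixed} if these are $(i,a_i)$ and $(i,b_i)$ for $i=1,\ldots,n$, and give it the weight
$$\dett(a_1-b_1,\ldots,a_n-b_n,\zeta).$$
Give all other edges weight $0$. Let $S\in\F_2$ be the sum of the weights over all pairs consisting of an edge and one of its endpoints.

\smallskip
{\bf Counting by vertices.} Let $p$ be an endpoint of a mixed edge $e$. Exactly one more inequality is tight at $p$.

Suppose that it has a label $(j,a)$. Then there are exactly three mixed edges at $p$, obtained by releasing one of $(j,a_j)$, $(j,b_j)$, $(j,a)$. Their weights differ only in the $j$-th argument of $\dett$, which takes the values $b_j-a$, $a-a_j$ and $a_j-b_j$. These vectors add up to zero, so $p$ contributes $0$ to $S$ by additivity.

Otherwise it is a bound on $t$, and $e$ is the only mixed edge at $p$. The vertices of this kind are exactly the points $(x,\varphi_1(x),\ldots,\varphi_n(x),t)$, where $t=t_0$ or $t=t_1$ and $x$ is an intersection point of the bottom or the top hypersurfaces respectively. The weight of $e$ is the term of $x$ in the 2-intersection number. Therefore
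$$S=\iota_2(c;\zeta)+\iota_2(c';\zeta).$$

{\bf Counting by edges.} A bounded edge is counted twice, so it contributes $0$. We show that an unbounded mixed edge has weight $0$. As $t$ is bounded on $Q$, such an edge goes to infinity in a direction $(u,h,0)$, where
$$h_i=\langle u,a_i\rangle=\langle u,b_i\rangle\geqslant\langle u,a\rangle\qquad\text{for all }i\text{ and }a\in A_i.$$
Thus $u\neq0$ and $a_i,b_i\in A_i^u$. The equalities above have integer coefficients and determine the direction up to a factor, so we may take $u$ to be a primitive integer vector. In particular, $u$ is non-zero modulo 2.

If $\langle u,\zeta\rangle$ is even, then modulo 2 the vectors $a_1-b_1,\ldots,a_n-b_n,\zeta$ all lie in the hyperplane $u^\perp\subset\F_2^n$. Their rank is less than $n$, and the weight is $0$. If $\langle u,\zeta\rangle$ is odd, then $a_i\equiv b_i$ modulo 2 for some $i$, because the sets are 2-developed. The weight is again $0$.

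Hence $S=0$, that is, $\iota_2(c;\zeta)=\iota_2(c';\zeta)$.
\end{proof}

\section{Products of Roots}

We treat binomial systems in Subsection \ref{sbin} and systems over Puiseux series in Subsection \ref{spui}. The latter is all that Section 4 needs. The multivariate Vieta formula is deduced in Subsection \ref{svieta}.

From now on, a {\it root} has non-zero coordinates, and {\it generic} means lying in a suitable non-empty Zariski open set. The mixed volume is normalized by $\MV(P,\ldots,P)=n!\Vol(P)$. We use Bernstein's theorem \cite{B} in the following form: over an algebraically closed field containing $\C$, a generic system supported at $A_1,\ldots,A_n$ has exactly $\MV(\conv A_1,\ldots,\conv A_n)$ roots, all of them simple.

\subsection{Binomial Systems}\label{sbin}

\begin{lemma}\label{binom}
Let $k_1,\ldots,k_n\in\Z^n$ be linearly independent. The complex roots of the system $z^{k_1}=\ldots=z^{k_n}=-1$ are simple, and the product of $z^\zeta$ over them equals $(-1)^{\dett(k_1,\ldots,k_n,\zeta)}$.
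\end{lemma}

\begin{proof}
In logarithmic coordinates, the Jacobian at a root is $\pm\det(k_1,\ldots,k_n)\neq0$. So the roots are simple and finite in number. They satisfy $|z_j|=1$, since the vector $(\log|z_j|)_j$ is orthogonal to every $k_i$. Hence each pair of conjugate non-real roots contributes $|z^\zeta|^2=1$ to the product.

The real roots are the points $((-1)^{v_1},\ldots,(-1)^{v_n})$ with $v\in\F_2^n$ and $\langle v,k_i\rangle=1$ for all $i$. Such a root contributes $-1$ exactly when also $\langle v,\zeta\rangle=1$. Now apply Lemma \ref{count}.
\end{proof}

\subsection{Systems over Puiseux Series}\label{spui}

Let $\K=\bigcup_m\C((s^{-1/m}))$ be the algebraically closed field of Puiseux series in $1/s$. For a non-zero series, $\deg$ denotes its highest exponent and $\lc$ its leading coefficient. For vectors, both are taken coordinatewise.

\begin{prop}\label{puiseux}
Let $A_1,\ldots,A_n\subset\Z^n$ be finite sets whose convex hulls $P=(P_1,\ldots,P_n)$ are 2-developed with respect to $\zeta$. Every non-empty Zariski open set of systems over $\K$ supported at $A_1,\ldots,A_n$ contains a system of the form $f_i=\sum_{a\in A_i}s^{c_{i,a}}x^a$ which has finitely many roots and satisfies
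$$\lc\prod_{f_1(x)=\ldots=f_n(x)=0}x^\zeta=(-1)^{\MV_2(P;\zeta)}.$$
\end{prop}

\begin{proof}
Let $G$ be a non-zero polynomial vanishing on the complement of the open set. For rational $c$ outside finitely many hyperplanes, $c$ is transverse, and the terms of $G$ evaluated at $(s^{c_{i,a}})$ have distinct degrees. The system then lies in the open set. Choose such a $c$ with $c_{i,a}>0$ at the vertices of $P_i$ and $c_{i,a}<0$ at the other points. Then only vertices occur in local supports, so $\iota_2(c;\zeta)=\MV_2(P;\zeta)$.

Let $x$ be a root, and put $\xi=\deg x$ and $z=\lc x$. The terms of highest degree in $f_i(x)$ must cancel. This means that $\xi\in\bigcap H_i$ and $z^{k_i(\xi)}=-1$ for all $i$.

Conversely, let $\xi\in\bigcap H_i$, with cell $(\{a_i,b_i\})_i$. The point $\xi$ is rational. Substitute $x_j=s^{\xi_j}X_j$ and divide $f_i$ by $s^{\varphi_i(\xi)}X^{b_i}$. The equations become
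$$X^{k_i(\xi)}+1+(\text{terms with negative powers of }s)=0.$$
By Hensel's lemma, each root $z$ of the binomial system, being simple, lifts to exactly one root $X$ with $\deg X=0$ and $\lc X=z$.

So the roots $x$ correspond bijectively to the pairs $(\xi,z)$. By Lemma \ref{binom}, the leading coefficient of the product is $(-1)^{\iota_2(c;\zeta)}$.
\end{proof}

\subsection{The Multivariate Vieta Formula}\label{svieta}

\begin{defin}[\cite{AE}]
Lattice polytopes $P_1,\ldots,P_n$ are {\it $\zeta$-prickly} if, for every $u\in\R^n$ with $\langle u,\zeta\rangle\neq0$, one of the faces $P_i^u$ is a vertex. Such polytopes are 2-developed with respect to $\zeta$.
\end{defin}

\begin{theor}[{\cite[Theorems 3.5 and 3.9]{AE}}]\label{vieta}
Let $P=(P_1,\ldots,P_n)$ be $\zeta$-prickly. There is a monic Laurent monomial $\mu$ in the vertex coefficients such that, for generic complex polynomials $f_i$ with Newton polytopes $P_i$,
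$$\prod_{f_1(x)=\ldots=f_n(x)=0}x^\zeta=(-1)^{\MV_2(P;\zeta)}\,\mu.$$
\end{theor}

By continuity, the formula holds for every system with exactly $\MV(P)$ roots, all simple. For the remaining systems, \cite{AE} defines the left-hand side by continuous extension, so the formula holds there too. If all vertex coefficients are $1$, then $\mu=1$.

\begin{proof}
Put $A_i=P_i\cap\Z^n$, and regard the coefficients of the $f_i$ as indeterminates generating a field $L$ over $\C$. The product of $x^\zeta$ over the roots in the algebraic closure $\bar L$ is Galois invariant. It is therefore a rational function $\Phi\in L$, and it specializes to the same product for generic systems over $\C$ or $\K$.

Let $\pi$ be an irreducible polynomial in the coefficients, not proportional to a vertex coefficient. Extend the $\pi$-adic valuation to a valuation $\nu$ of $\bar L$. It is zero on the vertex coefficients and non-negative on the others. Take a root $x$ and put $u=-\nu(x)\in\Q^n$. If some $P_i^u$ were a vertex, its term in $f_i(x)$ would have strictly smaller valuation than all other terms, contradicting $f_i(x)=0$. Hence $\nu(x^\zeta)=-\langle u,\zeta\rangle=0$, and so $\nu(\Phi)=0$.

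Thus $\Phi=\kappa\mu$ with $\kappa\in\C$ and $\mu$ as stated. Substituting the system from Proposition \ref{puiseux} and taking leading coefficients gives $\kappa=(-1)^{\MV_2(P;\zeta)}$.
\end{proof}

\section{Signs of the Leading Coefficients of the Resultant}

Subsection \ref{sres} recalls the resultant and its multiplicity. Subsection \ref{ssigns} derives the sign formula from Proposition \ref{puiseux} and the Vieta formula in one variable.

\subsection{The Sparse Resultant and Its Multiplicity}\label{sres}

Let $A_0,\ldots,A_n\subset\Z^n$ be finite sets, and put $N=\sum|A_i|$. A vector $\lambda\in\C^N$ defines a system $f_i=\sum_{a\in A_i}\lambda_{i,a}x^a$ of $n+1$ equations. The pairs $(\lambda,x)$ in which $x$ is a root form a vector bundle over the torus, of total dimension $N-1$. Let $Z\subset\C^N$ be the closure of its projection. We assume that $Z$ is a hypersurface. By \cite[Theorem 1.1]{St}, this is equivalent to the condition used in \cite{AE}:
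$$\min_{I\subset\{0,\ldots,n\}}\Bigl(\dim\sum_{i\in I}A_i-|I|\Bigr)=-1.$$

\begin{defin}
The {\it resultant} $R$ is an irreducible equation of $Z$. Its {\it multiplicity} $d$ is the number of roots of a generic system in $Z$. The tuple is {\it essential} if $\dim\sum_{i\in I}A_i\geqslant|I|$ for all proper subsets $I\subset\{0,\ldots,n\}$.
\end{defin}

The number $d$ is finite, because the bundle and $Z$ are irreducible of the same dimension. In \cite{DS}, it is $R^d$ that is called the resultant. The next lemma is known (see \cite[Section 3]{DS}), and we prove it for completeness.

\begin{lemma}\label{done}
If the tuple is essential and the differences $a-b$, for $a,b\in A_i$ and $0\leqslant i\leqslant n$, generate $\Z^n$, then $d=1$.
\end{lemma}

\begin{proof}
Suppose that $x$ and $xz$ are roots, with $z\neq1$. Let $I$ be the set of all $i$ for which $z^a$ does not depend on $a\in A_i$. It is a proper subset, since the differences generate $\Z^n$. For a given $I$, the point $z$ therefore ranges over a set of dimension at most $n-|I|$. The two roots impose one linear condition on $f_i$ for $i\in I$, and two independent ones for $i\notin I$. So such systems form a set of dimension at most
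$$n+(n-|I|)+N-|I|-2(n+1-|I|)=N-2<\dim Z.\qedhere$$
\end{proof}

\subsection{Computing the Signs}\label{ssigns}

Let $\gamma=(\alpha_{i,a})$ and $\sigma=(\beta_{i,a})$ be gradings with positive integer coordinates. Suppose that their support faces on the Newton polytope of $R$ are vertices $\bar\gamma$ and $\bar\sigma$, and let $r_\gamma$ and $r_\sigma$ be the corresponding coefficients of $R$. Put
$$\tilde A_i=\{(a,\alpha_{i,a}),\ (a,-\beta_{i,a})\mid a\in A_i\}\subset\Z^{n+1},\qquad P_i=\conv\tilde A_i,$$
and let $P=(P_0,\ldots,P_n)$ and $\zeta=(0,\ldots,0,1)$.

\begin{theor}[{cf.\ \cite[Theorem 4.7]{AE}}]\label{signs}
The tuple $P$ is 2-developed with respect to $\zeta$, and
$$\Bigl(\frac{r_\gamma}{r_\sigma}\Bigr)^{d}=(-1)^{\MV(P)}\,(-1)^{\MV_2(P;\zeta)}.$$
\end{theor}

\begin{proof}
We work over $\K$. This extension of scalars changes neither $R$ nor $d$.

\smallskip
{\bf Step 1: $P$ is 2-developed.} We show that for $(u,w)\in\Z^n\times\Z$ with $w\neq0$, some face $P_i^{(u,w)}$ is a vertex. The argument is the lifting used in \cite[Section 2.1]{JY}. By the symmetry between $\gamma$ and $\sigma$, let $w>0$. If no face is a vertex, then for every $i$ the maximum of $w\alpha_{i,a}+\langle u,a\rangle$ on $A_i$ is attained at least twice. Let $b_i$ be one of the maximizers, and put
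$$\lambda_{i,a}=s^{w\alpha_{i,a}}\quad(a\neq b_i),\qquad\lambda_{i,b_i}=-\sum_{a\neq b_i}s^{w\alpha_{i,a}+\langle u,a-b_i\rangle}.$$
This system has the root $(s^{u_1},\ldots,s^{u_n})$, so $R(\lambda)=0$. But $\deg\lambda_{i,a}=w\alpha_{i,a}$ for all $a$, including $b_i$. So the term $r_\gamma\lambda^{\bar\gamma}$ has higher degree than every other term of $R(\lambda)$, a contradiction.

\smallskip
{\bf Step 2: restriction to a curve.} For $p,q\in\K^N$, put
$$\lambda_{i,a}(t)=p_{i,a}t^{\alpha_{i,a}}+q_{i,a}t^{-\beta_{i,a}},\qquad g_i(x,t)=\sum_{a\in A_i}\lambda_{i,a}(t)\,x^a,\qquad\phi(t)=R(\lambda(t)).$$
Thus $g=(g_0,\ldots,g_n)$ is the general system supported at $\tilde A_0,\ldots,\tilde A_n$. We claim that, for generic $(p,q)$, the roots of $\phi$ are simple, and $(x,t)\mapsto t$ maps the roots of $g$ onto them $d$-to-one. (A more general statement is \cite[Theorem 1.4]{DS}.)

Indeed, $(p,q,t)\mapsto(\lambda(t),q,t)$ is an automorphism of $\K^N\times\K^N\times(\K\setminus0)$. Hence $\phi$ is irreducible in $\K[p,q,t^{\pm1}]$, and so has only simple roots for generic $(p,q)$. Next, let $Z'\subset Z$ be a proper closed subset outside which every system in $Z$ has exactly $d$ roots. By the same automorphism, the triples $(p,q,t)$ with $\lambda(t)\in Z'$ form a set of dimension at most $(N-2)+N+1<2N$. So for generic $(p,q)$ the curve $\lambda(t)$ misses $Z'$, which proves the claim.

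\smallskip
{\bf Step 3: the product of the roots.} The highest and lowest coefficients of $\phi$ are $r_\gamma p^{\bar\gamma}$ and $r_\sigma q^{\bar\sigma}$. If $\phi$ has $m$ roots, their product is $(-1)^m r_\sigma q^{\bar\sigma}/(r_\gamma p^{\bar\gamma})$. By Step 2 and Bernstein's theorem, $dm=\MV(P)$. Hence, for generic $(p,q)$,
$$\prod_{g(x,t)=0}t=(-1)^{\MV(P)}\Bigl(\frac{r_\sigma\,q^{\bar\sigma}}{r_\gamma\,p^{\bar\gamma}}\Bigr)^{d}.$$
By Proposition \ref{puiseux}, we can take all $p_{i,a}$ and $q_{i,a}$ to be powers of $s$ in such a way that the left-hand side has leading coefficient $(-1)^{\MV_2(P;\zeta)}$. The right-hand side then has leading coefficient $(-1)^{\MV(P)}(r_\sigma/r_\gamma)^d$, and the theorem follows.
\end{proof}

\begin{exa}
Let $A_0=A_1=\{0,1\}$, so that $R=\lambda_{0,0}\lambda_{1,1}-\lambda_{0,1}\lambda_{1,0}$. Take $\gamma=(2,1,1,1)$ and $\sigma=(1,2,1,1)$. Then $P_0$ is a parallelogram with sides $(1,-1)$ and $(0,3)$, and $P_1$ is a rectangle with sides $(1,0)$ and $(0,2)$. Choose each tropical curve to be a generic union of two lines. There are three intersection points, with $(k_0,k_1)$ equal to
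$$((1,-1),(1,0)),\qquad((1,-1),(0,2)),\qquad((0,3),(1,0)).$$
The determinants are $1,2,3$, and the 2-determinants with $\zeta$ are $0,0,1$. So $r_\gamma/r_\sigma=(-1)^6(-1)^1=-1$, in agreement with the expression for $R$.
\end{exa}

\begin{rem}\label{exponent}
Under the hypotheses of Lemma \ref{done}, Theorem \ref{signs} is exactly the formula of \cite{AE}. That formula is printed without the exponent $d$ and without assuming the tuple essential, and in this generality it can fail. For instance, let $A_0=A_1=\{0,e_1\}$ and $A_2=\{0,e_2,2e_2\}$ in $\Z^2$. Then $R$ is a $2\times2$ determinant, whose two coefficients have ratio $-1$. But $d=2$, so the right-hand side of the formula equals $1$.

The ratio $r_\gamma/r_\sigma$ itself can still be computed for every tuple. By \cite[Corollary 1.1]{St}, $R$ is the resultant of the unique essential subtuple, taken in the lattice generated by its differences. Theorem \ref{signs} applies to this subtuple with $d=1$.
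\end{rem}

\end{document}
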